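# A short proof of exponential dynamical localization for the random block operators of the XY chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chapman and Stolz proved dynamical localization at non-zero energies for the one-particle Hamiltonian of the anisotropic XY chain in an arbitrary bounded, non-degenerate i.i.d. field. We give a short proof and improve their stretched exponential bound to an exponential one. The proof uses no Green's function, Wegner estimate, large deviation theorem or multiscale analysis. From the theory of random matrices it takes only the classical theorem on positivity of Lyapunov exponents, at one energy at a time.

## 1. Introduction

Fix $\gamma\in(0,1)\cup(1,\infty)$. Let $\nu_1,\nu_2,\dots$ be i.i.d. real random variables whose law $\rho$ has compact support containing at least two points. On $\ell^2(\{1,\dots,n\};\mathbb C^2)$ define

$$(M_nu)(x)=-S^tu(x-1)+\nu_x\sigma u(x)-Su(x+1),\qquad u(0)=u(n+1)=0,$$

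where

$$\sigma=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad S=\begin{pmatrix}1&\gamma\\-\gamma&-1\end{pmatrix}.$$

Let $P_ju=u(j)$, and let $\chi_J(M_n)$ be the spectral projection onto $J$.

**Theorem.** *For every compact interval $J\subset\mathbb R\setminus\{0\}$ there are $C<\infty$ and $\eta>0$ such that, for all $n$ and all $1\le j,k\le n$,*

$$\mathbb E\Big(\sup_{|g|\le1}\big\|P_j\,g(M_n)\chi_J(M_n)P_k^*\big\|\Big)\le Ce^{-\eta|j-k|}.\tag{1}$$

Take $g(E)=e^{-itE}$ and note that $|j-k|\ge|j-k|^\zeta$ for $\zeta\in(0,1)$. This gives the main theorem of Chapman and Stolz [CS, Theorem 2.1], under the same hypotheses.

### Previous results

The proof in [CS] follows Carmona–Klein–Martinelli [CKM] and Klein–Lacroix–Speis [KLS], and ends with the bootstrap multiscale analysis of Germinet and Klein [GK]. It gives decay $e^{-\eta|j-k|^\zeta}$ for every $\zeta<1$. Elgart, Shamis and Sodin [ESS] obtained $\zeta=1$ for Hölder continuous laws at large disorder.

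For the scalar Anderson model, proofs without multiscale analysis were found by Bucaj et al. [B+], Jitomirskaya and Zhu [JZ], and Gorodetski and Kleptsyn [GoK]. Ge and Zhao [GZ] proved exponential decay in expectation for that model.

For block operators with singular laws, the simplest proof we know is the single-scale proof of Macera and Sodin [MS]. It bounds eigenfunction correlators almost surely, at the rate of the smallest positive Lyapunov exponent, and it allows unbounded potentials and random hopping. Its algebraic hypothesis on the potential excludes $M_n$. However, that hypothesis serves to establish Zariski density, so [MS] is the natural point of comparison.

### What is new

All three proofs start from Zariski density and positivity of the Lyapunov exponents. They continue as follows.

| Step | [CS] | [MS] | This paper |
|---|---|---|---|
| Further random matrix theory quoted | Hölder continuity of the exponents | Large deviations for singular values, uniformly in energy | None |
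| Resonances at a fixed energy | Thouless formula, regularity of the density of states, Wegner estimate | Green's function formulas, Wegner-type estimate | Two elementary inequalities (Lemma 3) |
| From one energy to all energies | Multiscale analysis | Counting endpoints of intervals | Counting endpoints of intervals |
| Dynamical bound | Bootstrap, then transfer to finite volume | Iterated resolvent expansion, integral formula for correlators | Parseval's identity |

The new step is Proposition 4. Green's function compares solutions coming from the left with solutions coming from the right, and a Wegner estimate is needed to keep the two families transversal. We propagate in one direction only. A long stretch of the chain brings every solution close to one Lagrangian plane, and a shorter, independent stretch then expands that plane. This bounds the spectral weight at a site directly, uniformly in the volume and up to the boundary.

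To our knowledge, the exponential bound (1) is also new for this model with general $\rho$. We do not try to optimize $\eta$.

The other steps use known ideas, and we prove them in full. Lemma 1 is [CS, Theorem 6.2]; we follow its strategy but shorten the computation by using quadratic forms. Lemma 2 is a standard small-moment argument of the kind found in [BL] and [CKM]. In Section 5, the endpoint count is from [MS], and the splitting of energies between two sites goes back to multiscale analysis; see [GK].

## 2. Notation and the quoted theorem

Fix $J$. The letter $C$ denotes constants that depend only on $\gamma,\rho,J$ and may change from line to line. We assume throughout that all $\nu_x$ lie in $\operatorname{supp}\rho$.

Conjugating at every site by the orthogonal matrix $\frac1{\sqrt2}\left(\begin{smallmatrix}1&1\\1&-1\end{smallmatrix}\right)$ does not affect (1). So from now on

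$$\sigma=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad S=\begin{pmatrix}0&\alpha\\\beta&0\end{pmatrix},\qquad \alpha=1-\gamma,\quad\beta=1+\gamma.$$

The assumption on $\gamma$ gives $\alpha\beta\ne0$ and $\alpha^2\ne\beta^2$.

For an $\mathbb R^2$-valued sequence $u$, put $\hat u(x)=(u(x),Su(x+1))\in\mathbb R^4$. The equation

$$-S^tu(x-1)+\nu_x\sigma u(x)-Su(x+1)=Eu(x)\tag{2}$$

is equivalent to $\hat u(x)=A(\nu_x)\hat u(x-1)$, where

$$A(\nu)=\begin{pmatrix}I&0\\\nu\sigma-E&I\end{pmatrix}\begin{pmatrix}0&S^{-1}\\-S^t&0\end{pmatrix}.$$

For $a\le b$ let $T_{a,b}=T_{a,b}(E)=A(\nu_b)\cdots A(\nu_{a+1})$. This matrix maps $\hat u(a)$ to $\hat u(b)$, and its entries are polynomials in $E$ of degree at most $b-a$. Fix $K\ge e$ such that $\|A(\nu)^{\pm1}\|\le K$ for all $\nu\in\operatorname{supp}\rho$ and $E\in J$.

Write points of $\mathbb R^4$ as $(q,p)$ with $q,p\in\mathbb R^2$. Both factors of $A(\nu)$ preserve the form

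$$\omega\big((q,p),(q',p')\big)=q\cdot p'-p\cdot q',$$

so $A(\nu)\in\mathrm{Sp}(4,\mathbb R)$. A two-dimensional subspace is *Lagrangian* if $\omega$ vanishes on it. The Lagrangian planes form a compact set $\mathcal L$, which is preserved by $\mathrm{Sp}(4,\mathbb R)$. For $T\in\mathrm{Sp}(4,\mathbb R)$ and $F\in\mathcal L$ define

$$\kappa(T,F)=\max_{f\in F\setminus\{0\}}\frac{|f|}{|Tf|}.$$

Thus $\kappa(T,F)$ is small when $T$ expands every vector of $F$. Clearly

$$\kappa(T'T,F)\le\kappa(T,F)\,\kappa(T',TF).\tag{3}$$

We use the following classical result of Guivarc'h–Raugi [GR] and Gol'dsheid–Margulis [GM].

**Theorem A.** *Let $A_1,A_2,\dots$ be i.i.d. matrices in $\mathrm{Sp}(4,\mathbb R)$. Suppose that the support of their law is compact and generates a Zariski dense subgroup. Put $T_m=A_m\cdots A_1$. Then there are $\lambda_1>\lambda_2>0$ such that, for every basis $v,w$ of every Lagrangian plane,*

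$$\frac1m\,\mathbb E\log\|T_m\|\to\lambda_1,\qquad\frac1m\,\mathbb E\log|T_mv\wedge T_mw|\to\lambda_1+\lambda_2.$$

This is [BL, Part A, Proposition IV.3.4], whose contraction and irreducibility hypotheses follow from Zariski density by [GM]. We assume no rate of convergence and no uniformity in the plane or the energy.

## 3. Lagrangian planes expand

**Lemma 1.** *For $E\neq0$, the matrices $A(\nu)$, $\nu\in\operatorname{supp}\rho$, generate a Zariski dense subgroup of $\mathrm{Sp}(4,\mathbb R)$.*

*Proof.* Let $G$ be the Zariski closure of this subgroup, and let $\mathfrak g$ be its Lie algebra. Identify $\mathfrak{sp}(4,\mathbb R)$ with the quadratic forms on $\mathbb R^4$, where a form $h$ generates the flow $\dot q=\partial_ph$, $\dot p=-\partial_qh$. Then $\mathfrak g$ is closed under Poisson brackets and under $h\mapsto h\circ T$ for $T\in G$.

The flow of $-q_1q_2$ is $\Phi_t(q,p)=(q,p+t\sigma q)$, and $A(\nu)=\Phi_\nu A(0)$. Take $\nu\ne\nu'$ in $\operatorname{supp}\rho$. Then $G$ contains all powers of $A(\nu)A(\nu')^{-1}=\Phi_{\nu-\nu'}$. A polynomial in $t$ with infinitely many zeros vanishes identically, so $\Phi_t\in G$ for all real $t$. Hence $q_1q_2\in\mathfrak g$ and $A(0)\in G$.

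Let $u(x)=(y_x,z_x)$, $x\in\mathbb Z$, solve (2) with all $\nu_x=0$:

$$Ey_x+\beta z_{x-1}+\alpha z_{x+1}=0,\qquad Ez_x+\alpha y_{x-1}+\beta y_{x+1}=0.$$

Regard $y_x,z_x$ as linear functions of

$$\hat u(0)=(q_1,q_2,p_1,p_2)=(y_0,z_0,\alpha z_1,\beta y_1).$$

The forms $h_x=y_xz_x=(q_1q_2)\circ A(0)^x$ all lie in $\mathfrak g$. The equations at $x=1$ and $x=0$ give

$$\begin{aligned}
\alpha\beta h_2&=(Ey_1+\beta z_0)(Ez_1+\alpha y_0)=E^2h_1+\alpha\beta h_0+E(\alpha y_0y_1+\beta z_0z_1),\\
\alpha\beta h_{-1}&=(Ey_0+\alpha z_1)(Ez_0+\beta y_1)=E^2h_0+\alpha\beta h_1+E(\beta y_0y_1+\alpha z_0z_1).
\end{aligned}$$

Since $E\ne0$ and $\alpha^2\ne\beta^2$, both $y_0y_1$ and $z_0z_1$ lie in $\mathfrak g$. Up to non-zero factors, the forms $h_0$, $h_1$, $y_0y_1$, $z_0z_1$ are $q_1q_2$, $p_1p_2$, $q_1p_2$, $p_1q_2$.

So $\mathfrak g$ contains every product $f_1f_2$, where $f_i$ is a linear form in $(q_i,p_i)$. It then also contains

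$$\{f_1q_2,f_1p_2\}=f_1^2\qquad\text{and}\qquad\{q_1f_2,p_1f_2\}=f_2^2.$$

These products and squares span all quadratic forms. As $\mathrm{Sp}(4,\mathbb R)$ is connected, it equals $G$. ∎

**Lemma 2.** *There is $c>0$ such that, for all $E\in J$, $F\in\mathcal L$ and $m\ge1$,*

$$\mathbb P\big\{\kappa(T_{0,m}(E),F)\ge e^{-cm}\big\}\le e^{1-cm}.$$

*Proof.* Put $Y_m=\log\kappa(T_{0,m}(E),F)$. It is continuous in $(E,F)$, and $|Y_m|\le m\log K$.

Let $v,w$ be an orthonormal basis of $F$. The two singular values of $T|_F$ have product $|Tv\wedge Tw|$. The smaller is $1/\kappa(T,F)$ and the larger is at most $\|T\|$. Hence

$$\kappa(T,F)\le\frac{\|T\|}{|Tv\wedge Tw|}.$$

By Lemma 1 and Theorem A, $\mathbb EY_m\to-\infty$ for each $(E,F)$. The open sets $\{(E,F):\mathbb EY_m<-1\}$ therefore cover the compact space $J\times\mathcal L$. So there is an $N$ such that every $(E,F)$ has some $d=d(E,F)\in\{1,\dots,N\}$ with $\mathbb EY_d<-1$.

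Set $\Lambda=N\log K\geq 1$, $s=1/(2\Lambda^2)$ and $c=s/(4N)$. Since $e^y\le1+y+y^2$ for $|y|\le1$,

$$\mathbb Ee^{sY_d}\le1-s+s^2\Lambda^2=1-s/2\le e^{-2cd}.$$

We prove by induction on $m$ that

$$\mathbb Ee^{sY_m}\le e^{1-2cm}\qquad\text{for all }(E,F)\in J\times\mathcal L.\tag{4}$$

For $m\le N$ this holds because $sY_m+2cm\le s\Lambda+s/2\le1$. For $m>N$, apply (3) to $T_{0,m}=T_{d,m}T_{0,d}$ and condition on $\nu_1,\dots,\nu_d$. The induction hypothesis, applied to the plane $T_{0,d}F$, gives

$$\mathbb Ee^{sY_m}\le e^{1-2c(m-d)}\,\mathbb Ee^{sY_d}\le e^{1-2cm}.$$

This proves (4). By Markov's inequality, $\mathbb P\{Y_m\ge-cm\}\le e^{scm}e^{1-2cm}\le e^{1-cm}$. ∎

We keep this value of $c$ from now on.

## 4. The energies that matter at one site

The first inequality below says that a symplectic map which expands a Lagrangian plane also reduces distances to it. The second says that vectors close to an expanded plane are themselves expanded.

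**Lemma 3.** *Let $T\in\mathrm{Sp}(4,\mathbb R)$, $F\in\mathcal L$, $v\in\mathbb R^4$ and $\kappa=\kappa(T,F)$. Then*

$$\operatorname{dist}(Tv,TF)\le\kappa\operatorname{dist}(v,F),\tag{5}$$

$$|v|\le\kappa|Tv|+(1+\kappa\|T\|)\operatorname{dist}(v,F).\tag{6}$$

*Proof.* The isometry $(q,p)\mapsto(p,-q)$ maps each Lagrangian plane onto its orthogonal complement. Hence $\operatorname{dist}(v,F)=\max_{f\in F\setminus\{0\}}|\omega(v,f)|/|f|$. Since $T$ preserves $\omega$,

$$\operatorname{dist}(Tv,TF)=\max_{f\in F\setminus\{0\}}\frac{|\omega(v,f)|}{|Tf|}\le\kappa\operatorname{dist}(v,F).$$

For (6), let $f$ be the point of $F$ nearest to $v$. Then $|v|\le|f|+|v-f|$, and $|f|\le\kappa|Tf|\le\kappa|Tv|+\kappa\|T\|\,|v-f|$. ∎

**Proposition 4.** *Let $j,\ell\ge1$ be integers with $j+\ell\le n$. There is a random set $B\subset J$, determined by $\nu_1,\dots,\nu_{j+\ell}$, such that:*

*(i) $\mathbb P\{E\in B\}\le Ce^{-c\ell}$ for every $E\in J$;*

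*(ii) $B$ is a union of at most $C\ell$ closed intervals, some of which may be points;*

*(iii) $\|P_j\chi_{J\setminus B}(M_n)\|\le Ce^{-c\ell}$.*

*Proof.* Fix an integer $r$, depending only on $K$ and $c$, with $Ke^{-cr}\le e^{-c}$. Put

$$a=\max(0,\,j-r\ell),\qquad D=\{0\}\times\mathbb R^2\in\mathcal L,\qquad F=T_{a,j}(E)D.$$

Let $B$ be the set of $E\in J$ for which at least one of the following holds:

$$\kappa(T_{j,j+\ell},F)\ge e^{-c\ell},\tag{7}$$

$$a>0\quad\text{and}\quad\kappa(T_{a,j},D)\ge e^{-cr\ell}.\tag{8}$$

(i) For fixed $E$, the plane $F$ is independent of $T_{j,j+\ell}$. So (7) has probability at most $e^{1-c\ell}$ by Lemma 2. If $a>0$, then $j-a=r\ell$, and the same lemma bounds the probability of (8) by $e^{1-cr\ell}$.

(ii) The inequalities for $\kappa$ in (7) and (8) say, respectively, that the quadratic forms

$$f\mapsto|T_{a,j+\ell}f|^2-e^{2c\ell}|T_{a,j}f|^2,\qquad f\mapsto|T_{a,j}f|^2-e^{2cr\ell}|f|^2$$

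are not positive definite on $D$. Each form is a symmetric $2\times2$ matrix whose entries are real polynomials in $E$ of degree at most $2(r+1)\ell$. Such a matrix fails to be positive definite exactly when its trace or its determinant is $\le0$.

Thus $B$ is a union of at most four sets $\{E\in J:\varphi(E)\le0\}$, where $\varphi$ is a polynomial of degree at most $4(r+1)\ell$. Each of these sets is a union of at most $4(r+1)\ell+1$ closed intervals.

(iii) Let $\psi$ be a real eigenvector of $M_n$ with eigenvalue $E\in J\setminus B$, extended by $\psi(0)=\psi(n+1)=0$. Since $\operatorname{dist}(\hat\psi(a),D)=|\psi(a)|$, inequality (5) gives

$$\operatorname{dist}(\hat\psi(j),F)\le\kappa(T_{a,j},D)\,|\psi(a)|\le e^{-cr\ell}|\psi(a)|.$$

The last step holds for $a>0$ because (8) fails, and for $a=0$ because $\psi(0)=0$.

Now apply (6) with $T=T_{j,j+\ell}$ and $v=\hat\psi(j)$. Since (7) fails and $\|T\|\le K^\ell$,

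$$\begin{aligned}|\psi(j)|\le|\hat\psi(j)|&\le e^{-c\ell}|\hat\psi(j+\ell)|+2K^\ell e^{-cr\ell}|\psi(a)|\\&\le Ce^{-c\ell}\big(|\psi(j+\ell)|+|\psi(j+\ell+1)|+|\psi(a)|\big).\end{aligned}\tag{9}$$

The real symmetric matrix $M_n$ has a real orthonormal eigenbasis $(\psi_i)$, with eigenvalues $E_i$. By Parseval's identity, $\sum_i|\psi_i(x)|^2\le2$ for $0\le x\le n+1$. Bounding the operator norm by the Hilbert–Schmidt norm and using (9), we get

$$\|P_j\chi_{J\setminus B}(M_n)\|^2\le\sum_{i:\,E_i\in J\setminus B}|\psi_i(j)|^2\le Ce^{-2c\ell}.\qquad∎$$

## 5. Proof of the Theorem

Let $Q$ denote the supremum in (1). It is symmetric in $j,k$ and at most $1$, so we may assume $k-j\ge3$. Put $\ell=\lfloor(k-j-1)/2\rfloor\ge1$, so that $j+\ell<k-\ell$. Let $B$ be the set given by Proposition 4 for the site $j$.

Since $\sigma S\sigma=S^t$, the unitary map $u(x)\mapsto\sigma u(n+1-x)$ turns $M_n$ into the same operator with the field $(\nu_n,\dots,\nu_1)$. Apply Proposition 4 to this operator at the site $n+1-k$. We obtain a set $B'\subset J$, determined by $\nu_{k-\ell},\dots,\nu_n$, which satisfies (i), (ii) and

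$$\|P_k\chi_{J\setminus B'}(M_n)\|\le Ce^{-c\ell}.$$

The sets $B$ and $B'$ depend on disjoint sets of variables, so they are independent.

**The two sets rarely meet.** If two closed intervals intersect, one contains the left endpoint of the other. So if $B\cap B'\ne\emptyset$, one of the two sets contains the left endpoint of a connected component of the other. Both alternatives are semialgebraic conditions on $(\nu_1,\dots,\nu_n)$, and hence are measurable.

Condition on $\nu_1,\dots,\nu_{j+\ell}$. The left endpoints of the components of $B$ are then fixed, and by (ii) there are at most $C\ell$ of them. By (i), each lies in $B'$ with probability at most $Ce^{-c\ell}$. The same argument applies with $B$ and $B'$ exchanged. Therefore

$$\mathbb P\{B\cap B'\ne\emptyset\}\le C\ell e^{-c\ell}.\tag{10}$$

**If they do not meet, $Q$ is small.** Suppose $B\cap B'=\emptyset$. Write $\chi_J=\chi_{J\setminus B}+\chi_B$ and note that $B\subset J\setminus B'$. Functions of $M_n$ commute and $\|g(M_n)\|\le1$, so

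$$Q\le\|P_j\chi_{J\setminus B}(M_n)\|+\|\chi_{J\setminus B'}(M_n)P_k^*\|\le Ce^{-c\ell}.\tag{11}$$

Since $Q\le1$ always, (10) and (11) give $\mathbb EQ\le C\ell e^{-c\ell}$. As $|j-k|/2-1\le\ell\le|j-k|/2$, this proves (1) for every $\eta\in(0,c/2)$. ∎
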